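# Kelley–Morse set theory is not tight

Claude

*Autonomous unpublished manuscript*

**Abstract.** If Kelley–Morse set theory KM is consistent, then it has contradictory extensions that are bi-interpretable. So KM, unlike PA, ZF and second-order arithmetic, is neither tight nor solid. This refutes a theorem published in 2016, whose proof was recently found to use class choice. We determine exactly how much of the universe of sets a bi-interpretation must preserve: two countable models of KM can be made bi-interpretable by adding classes if and only if they agree on the levels $V_{\omega+k}$, $k$ standard finite. The same forcing answers the two questions left open by Gitman, Hamkins and Johnstone. The ultrapower of a model of KM by a normal measure need not satisfy KM, and the dependent class choice schemes form a strict hierarchy over KM with class choice.

## 1. Introduction

A theory is *tight* if any two bi-interpretable extensions of it, in its own language, have the same theorems. It is *solid* if, whenever $M,N,M^*$ are models of it such that $M$ interprets $N$, $N$ interprets $M^*$, and $M$ defines an isomorphism $M\cong M^*$, then $M$ also defines an isomorphism $M\cong N$. Parameters are allowed here. Solid theories are tight, and bi-interpretable models of a solid theory are isomorphic. These properties are first-order counterparts of the categoricity theorems of Dedekind and Zermelo.

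### Previous results

Visser [V] proved that PA is tight. Enayat [E1] proved that PA, ZF and second-order arithmetic are solid, and stated the same for KM and its higher-order versions $\mathrm{KM}_n$. Freire and Hamkins [FH] showed that Zermelo set theory and $\mathrm{ZFC}^-$ are not tight. Freire and Williams [FW] showed that KM with comprehension restricted to any fixed level $\Sigma^1_k$ is not tight.

The *class choice* scheme is
$$\forall x\,\exists X\,\varphi(x,X,P)\ \to\ \exists Z\,\forall x\,\varphi(x,Z_x,P),$$
where $Z_x=\{y:(x,y)\in Z\}$. It is not provable in KM [GHK, GHJ], and adding it gives the theory $\mathrm{KM}^+$. Gitman, Hamkins and Johnstone [GHJ] showed, from a Mahlo cardinal, that it can fail for a parameter-free first-order $\varphi$ with $x$ ranging over $\omega$.

Gruza and Łełyk found a gap in the solidity proof for KM. Enayat's corrigendum [E2] repairs the proof under set-indexed class choice, and notes that it is correct for identity-preserving interpretations. It leaves open whether KM and the theories $\mathrm{KM}_n$ are solid.

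### New results

For a model $N$ of KM, let
$$K(N)=\bigcup_{k\text{ standard}}(V_{\omega+k})^N,$$
regarded as an $\in$-structure. If $N$ is transitive, this is $V_{\omega+\omega}^N$.

**Theorem A.** *For countable models $N_0,N_1$ of KM, the following are equivalent.*

1. *$K(N_0)\cong K(N_1)$.*
2. *There are models $M_i\supseteq N_i$ of KM, with the same sets as $N_i$, such that $M_0$ and $M_1$ are bi-interpretable with parameters.*

For example, let $\kappa_0<\kappa_1$ be inaccessible in a countable transitive model of ZFC. Then its $V_{\kappa_0}$ and $V_{\kappa_1}$ are the universes of sets of two bi-interpretable models of KM. One of these may have no inaccessible cardinal while the other has a supercompact.

**Theorem B.** *If KM is consistent, it has consistent, recursively axiomatized, bi-interpretable extensions $T_0,T_1$ such that $T_0$ proves and $T_1$ refutes*
$$\forall n<\omega\ \ 2^{\aleph_n}=\aleph_{n+1}.$$
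*So KM is neither tight nor solid. If an inaccessible cardinal is consistent with ZFC, then no $\mathrm{KM}_n$ with $2\le n<\omega$ is solid.*

By Theorem A, no single instance $2^{\aleph_n}=\aleph_{n+1}$ could replace the displayed sentence.

In [GHJ] it is shown that an internal ultrapower by an ultrafilter on $\omega$ can fail to satisfy KM. The authors ask whether an ultrapower by a normal measure must satisfy KM. Applying the next theorem to a model with a measurable cardinal shows that it need not.

**Theorem C.** *Every countable model of KM extends, without new sets, to a model of KM none of whose internal ultrapowers by a nonprincipal ultrafilter satisfies $\Sigma^1_1$-comprehension.*

For $\lambda$ an infinite cardinal or Ord, the scheme $\mathrm{DC}_\lambda$ says the following. If for every coded sequence $X$ of fewer than $\lambda$ classes there is $Y$ with $\varphi(X,Y,P)$, then there is $Z$ with $\varphi(Z{\restriction}\beta,Z_\beta,P)$ for all $\beta<\lambda$. Friedman and Gitman [FG] showed that $\mathrm{KM}^+$ does not prove $\mathrm{DC}_\omega$. Gitman and Matthews [GM] separated the analogous schemes over $\mathrm{ZFC}^-$. Whether the class schemes can be separated from each other is left open in [GHJ].

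**Theorem D.** *Let $\kappa$ be inaccessible and let $\lambda\le\kappa$ be infinite and regular. In a forcing extension there is a model of $\mathrm{KM}^+$, with sets $V_\kappa$, in which $\mathrm{DC}_\mu$ holds for all $\mu<\lambda$ and a first-order instance of $\mathrm{DC}_\lambda$ fails. Here $\mathrm{DC}_\kappa$ means $\mathrm{DC}_{\mathrm{Ord}}$.*

### Method

Section 3 gives a forcing that adds classes, called tags, on which a prescribed relation is first-order definable. It is a relative of Solovay's almost disjoint coding and of the codings in [L].

For Theorem A we build two models simultaneously, so that the tags of each represent the elements of the other. Any one class involves only finitely many tags. The main difficulty is comprehension, since each model can refer to all of the other. We show, in the manner of Feferman and Vaught [FV], that a formula of quantifier rank $k$ uses only one piece of information about the other side. This is a type, which lies in the common part $K$.

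## 2. Conventions, and necessity in Theorem A

We use one-sorted KM with global choice. Its objects are classes, and the sets are those classes that are elements. We identify an object with the collection of its members, so models with the same sets can be compared by inclusion. A formula is *first-order* if it quantifies only over sets.

Models may be ill-founded. **The words "finite" and "tuple" are meant in the sense of the model**, and a tuple of classes is coded by one class. The letter $k$ always denotes a standard natural number.

We use the standard theory of class forcing over KM [A]. For each formula the forcing relation is definable, uniformly in the forcing, and the truth lemma holds. Tame forcing preserves KM. This includes Easton products of Cohen forcings over GCH. It also includes *distributive* forcings, those in which every set-indexed intersection of dense open classes is dense. A distributive $\mathbb P$ adds no sets, and the classes of the extension are the collections
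$$\dot X_G=\{x:\exists p\in G\ (x,p)\in\dot X\},\qquad \dot X\subseteq V\times\mathbb P .$$
As usual, these facts are theorems about the forcing relation, so they apply to ill-founded countable models too.

An *interpretation* of $M'$ in $M$ is a partial surjection $\pi:M\to M'$ such that its domain and the preimages of $=$ and $\in$ are definable in $M$. One dimension suffices, since KM codes tuples. A *bi-interpretation* is a pair of interpretations $\pi:M\to M'$ and $\rho:M'\to M$ such that $\rho\pi$ is definable in $M$ and $\pi\rho$ is definable in $M'$.

**Proof of (2)⇒(1) in Theorem A.** Let $\pi,\rho$ be a bi-interpretation between models $M,M'$ of KM. Every relation definable in the joint structure $(M,M',\pi,\rho)$ pulls back to a definable relation of $M$, and likewise of $M'$. So both models satisfy comprehension and induction for formulas of the joint structure.

For $n\in\omega^M$, put $f(n)=n'$ if $M$ has a tuple $X_0,\dots,X_n$ with $\pi(X_0)=0$, $\pi(X_{j+1})=\pi(X_j)+1$ for $j<n$, and $\pi(X_n)=n'$. Induction in $M$ shows that $f$ is a total function into $\omega^{M'}$ preserving $0$, successor, $+$, $\times$ and $<$. Induction in $M'$ shows that it is onto. Ackermann coding turns $f$ into a jointly definable isomorphism $f_0:V_\omega^M\to V_\omega^{M'}$.

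Given a jointly definable isomorphism $f_k:V_{\omega+k}^M\to V_{\omega+k}^{M'}$, let $f_{k+1}(x)=\{f_k(y):y\in x\}$. This is total by comprehension in $M'$ and onto by comprehension in $M$. It is a jointly definable isomorphism extending $f_k$. The union of the $f_k$ is an isomorphism $K(M)\cong K(M')$. ∎

## 3. Making a relation definable

### The coding forcing

Work in KM. Let $R$ be a reflexive relation on a class $A$. A condition $p$ of $\mathbb Q(A,R)$ consists of:

- an ordinal $\alpha^p$, its *height*;
- a partial function $e^p$ on the limit ordinals $\le\alpha^p$, such that each $e^p(\delta)$ is a pair of unbounded subsets of $\delta$;
- a set $s^p\subseteq A$, its *support*, and sets $x^p_a\subseteq\alpha^p$ for $a\in s^p$.

We put $q\le p$ if $\alpha^q\ge\alpha^p$, $e^q{\restriction}(\alpha^p+1)=e^p$, $s^q\supseteq s^p$, $x^q_a\cap\alpha^p=x^p_a$ for $a\in s^p$, and $q$ keeps the following *promises* of $p$:
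$$(x^q_a\cap\delta,\ x^q_{a'}\cap\delta)\ne e^q(\delta)\quad\text{whenever }a,a'\in s^p,\ aRa',\ \alpha^p<\delta\in\operatorname{dom}e^q.$$

A subset of $\alpha^p$ is bounded in every $\delta>\alpha^p$. This gives an observation that we use repeatedly.

> **Padding.** If $x^q_a=x^p_a$, then $q$ keeps every promise of $p$ that involves $a$.

Every descending sequence of set length has a lower bound: take unions, and leave $e$ undefined at the supremum of the heights if that supremum is not attained. So $\mathbb Q(A,R)$ is distributive. It adds a class function $d=\bigcup e^p$ and classes $b_a=\bigcup x_a^p$. Raising the height by one imposes no constraint, so by density the $b_a$ are unbounded and pairwise distinct.

Given $d$ and an inner model $W$, let $\theta(X,Y)$ be the following first-order formula:

> $X$ and $Y$ are unbounded classes of ordinals, all their bounded initial segments lie in $W$, and $(X\cap\delta,Y\cap\delta)\ne d(\delta)$ for all sufficiently large $\delta\in\operatorname{dom}d$.

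A *tag* is a class $X$ with $\theta(X,X)$. The parameter $W$ and the factor $\mathbb E$ below are needed only to remove parameters in Theorem B. Elsewhere $W=V$.

**Lemma 1.** *Let $\mathbb E$ be trivial or, assuming GCH, a countably closed Easton product of Cohen forcings. Let $W$ be the class of ground-model sets. Then $\mathbb Q(A,R)\times\mathbb E$ forces that $\theta(X,Y)$ holds if and only if $(X,Y)=(b_a,b_{a'})$ for some $aRa'$.*

*Proof.* The promises give $\theta(b_a,b_{a'})$ whenever $aRa'$.

Conversely, suppose $p_0$ forces that $\dot X,\dot Y$ are unbounded classes of ordinals with initial segments in $W$, and that $(\dot X,\dot Y)$ is none of these pairs. We build a descending sequence $p_n$ in the product. Write $\alpha_n$ and $s_n$ for the height and support of the first coordinate of $p_n$. Choose $p_{n+1}$, an ordinal $\beta_n$ with $\alpha_n<\beta_n<\alpha_{n+1}$, and sets $y_n,z_n$ such that:

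- $p_{n+1}$ forces $\dot X\cap\beta_n=y_n$ and $\dot Y\cap\beta_n=z_n$;
- both $y_n$ and $z_n$ meet $[\alpha_n,\beta_n)$;
- $p_{n+1}$ forces $(y_n,z_n)\ne(b_a\cap\beta_n,b_{a'}\cap\beta_n)$ for all $aRa'$ in $s_n$.

This is possible because replacement in the extension bounds the set-many places of first difference.

Let $\delta=\sup_n\alpha_n$. Form the lower bound of the first coordinates as before, but now set $e(\delta)=(\bigcup y_n,\bigcup z_n)$. The second clause makes this a condition. The third shows that it keeps the promises of every $p_n$ at $\delta$. Together with a lower bound in $\mathbb E$, it forces $(\dot X\cap\delta,\dot Y\cap\delta)=d(\delta)$.

We can do this below any extension of $p_0$, with $\delta$ arbitrarily large. So $p_0$ forces $\neg\theta(\dot X,\dot Y)$. ∎

### Adding finitely many tags over a fixed $d$

Let $N$ be a countable model of KM. Suppose it contains an inner model $W$ and a class function $d$ that assigns to some limit ordinals $\delta$ a pair of unbounded subsets of $\delta$.

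A *pattern* is a reflexive relation $\sigma\in N$ on some $n\in\omega^N$. The forcing $\mathbb P_\sigma$ consists of pairs $(\alpha,x)$, where $x=\langle x_j:j<n\rangle\in W$ is a tuple of subsets of $\alpha$. It is ordered by end-extension subject to the promises above, with $\sigma$ in place of $R$ and $d{\restriction}(\alpha^q+1)$ in place of $e^q$.

A tuple $b=\langle b_j:j<n\rangle$ of collections of ordinals *obeys* $(\alpha,x)$ if $b_j\cap\alpha=x_j$ for all $j$, and
$$(b_j\cap\delta,b_l\cap\delta)\ne d(\delta)\quad\text{for all }(j,l)\in\sigma\text{ and }\alpha<\delta\in\operatorname{dom}d.$$
A generic filter is linearly ordered by height. It consists exactly of the conditions obeyed by its union $b$. We then call $b$ *$\sigma$-generic*, and write $N[b]$ for the extension and $\dot X_b$ for the value of a name. The entries of $b$ are distinct, and $b$ obeys $(\alpha,b\cap\alpha)$ for all large $\alpha$.

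**Lemma 2.** *Let $\sigma$ be a pattern on $n$, let $f:n'\to n$ be an injection in $N$, and let $\sigma'$ be the pullback of $\sigma$. For $p=(\alpha,x)\in\mathbb P_\sigma$, write $p\circ f=(\alpha,x\circ f)$.*

*(a) If $b$ is $\sigma$-generic, then $b\circ f$ is $\sigma'$-generic.*

*(b) If $b'$ is $\sigma'$-generic and obeys $p\circ f$, then there is a $\sigma$-generic $b$ that obeys $p$ and has $b\circ f=b'$.*

*Proof.* The map $p\mapsto p\circ f$ preserves order. If $q\le p\circ f$, padding the other coordinates gives $p'\le p$ with $p'\circ f=q$. So preimages of dense open classes are dense, which proves (a).

It also follows that, for dense $D\subseteq\mathbb P_\sigma$, the class $\{p'\circ f:p'\in D,\ p'\le p\}$ is dense below $p\circ f$. Since $N$ is countable, we can build a descending sequence below $p$ that meets every dense class and whose images are all obeyed by $b'$. This proves (b). ∎

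Call $(N,W,d)$ a *ground* if, for every pattern $\sigma$:

- **(G1)** $\mathbb P_\sigma$ is distributive in $N$.
- **(G2)** For every $\sigma$-generic $b$, the pairs in $N[b]$ that satisfy $\theta$ are exactly the $(b_j,b_l)$ with $(j,l)\in\sigma$.

Over a ground, each $N[b]$ is a model of KM with the same sets as $N$. Its tags are exactly the entries of $b$, and $b$ determines its pattern.

**Lemma 3.** *If $N$ is a countable model of KM and $d$ is $\mathbb Q(\varnothing,\varnothing)$-generic over $N$, then $(N[d],V,d)$ is a ground.*

*Proof.* Let $G$ be $\mathbb P_\sigma$-generic over $N[d]$. The conditions $(\alpha,d{\restriction}(\alpha+1),x)$ with $(\alpha,x)\in G$ generate a $\mathbb Q(n,\sigma)$-generic filter over $N$. Indeed, let $D\in N$ be dense open in $\mathbb Q(n,\sigma)$. By padding and the genericity of $d$, the class of $(\alpha,x)$ with $(\alpha,d{\restriction}(\alpha+1),x)\in D$ is dense in $\mathbb P_\sigma$. So $N[d][G]$ is a $\mathbb Q(n,\sigma)$-extension of $N$. It satisfies KM, and Lemma 1 gives (G2).

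For (G1), take a set-indexed family of dense open classes $D_\xi$ and a condition $p$. Choose a generic $G$ containing $p$. Replacement in the extension bounds the least heights of members of the classes $G\cap D_\xi$. Any sufficiently high member of $G$ extends $p$ and lies in every $D_\xi$. ∎

## 4. Types and amalgamation

Fix a ground $(N,W,d)$. A *state* is a pair $u=(b,c)$, where $b$ is generic for some pattern and $c$ is a tuple of classes coded in $N[b]$. Entries of $c$ may be sets, and may repeat. Write $u\sqsubseteq v$ if both tuples of $u$ are initial segments of the corresponding tuples of $v$.

Let $\ell(Y)=Y+1$ if $Y$ is an ordinal, and $\ell(Y)=0$ otherwise. Let $\operatorname{tp}_0(u)\in V_\omega^N$ record the lengths of $b$ and $c$, together with which of the relations
$$X=Y,\qquad X\in Y,\qquad \theta(X,Y),\qquad \min X=0,\qquad \min X=\ell(Y)$$
hold among their entries. Define recursively
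$$E_k(u)=\{\operatorname{tp}_k(v):v\sqsupseteq u\},\qquad \operatorname{tp}_{k+1}(u)=(\operatorname{tp}_0(u),E_k(u)).$$
This definition is made outside $N$, with $v$ ranging over all states. The next lemma shows that the types are nevertheless sets of $N$.

In $N$, put $S_0=V_\omega$ and $S_{k+1}=V_\omega\times\mathcal P(S_k)$. Each $S_k$ belongs to $K(N)$. Names for tuples will always come with a specified length.

**Lemma 4.** *For each $k$, every $k$-type is an element of $S_k$. Moreover, there is an $N$-definable relation "$p\Vdash_\sigma\operatorname{tp}_k(\dot c)=\tau$" of $\sigma,p,\dot c,\tau$, preserved by strengthening $p$, such that for all $\sigma$-generic $b$,*
$$\operatorname{tp}_k(b,\dot c_b)=\tau\iff b\text{ obeys some }p\text{ with }p\Vdash_\sigma\operatorname{tp}_k(\dot c)=\tau .$$

*Proof.* For $k=0$ this is the forcing theorem. Assume the lemma for $k$. Let $\sigma$ be a pattern on $n$, and let $\dot c$ be a $\mathbb P_\sigma$-name for a tuple.

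Let $\dot E$ consist of all pairs $(\tau,p'{\restriction}n)$ for which there are a pattern $\sigma'$ on some $n'\ge n$ restricting to $\sigma$, and a $\mathbb P_{\sigma'}$-name $\dot c'$, such that:

- $p'\in\mathbb P_{\sigma'}$ forces that $\dot c'$ end-extends the value of $\dot c$ under the first $n$ generic coordinates;
- $p'\Vdash_{\sigma'}\operatorname{tp}_k(\dot c')=\tau$.

By comprehension, $\dot E$ is a class of $N$. It is defined uniformly from $\sigma$ and $\dot c$.

We claim that $\dot E_b=E_k(b,\dot c_b)$ for every $\sigma$-generic $b$. If $(b',c')\sqsupseteq(b,\dot c_b)$ has $k$-type $\tau$, then $b'$ obeys a condition $p'$ as above. So $b$ obeys $p'{\restriction}n$, and $\tau\in\dot E_b$. Conversely, suppose $b$ obeys $p'{\restriction}n$ for such a $p'$. Lemma 2(b) extends $b$ to a generic $b'$ obeying $p'$. Then $(b',\dot c'_{b'})$ is an extension of type $\tau$.

Thus $E_k(b,\dot c_b)$ is a subclass of $S_k$ in $N[b]$. It is therefore a set of $N[b]$, and hence of $N$. Define $p\Vdash_\sigma\operatorname{tp}_{k+1}(\dot c)=(\tau_0,E)$ to mean that $p$ forces, in the ordinary sense, that the $0$-type is $\tau_0$ and that $\dot E=\check E$. ∎

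**Corollary 5.** *For each state $(b,c)$ and each $k$, the function $x\mapsto E_k(b,c^\frown x)$, defined on all sets, is a class of $N[b]$.*

*Proof.* Let $\dot c$ name $c$. The class of all $((x,\tau),p)$ with $p\Vdash_\sigma\operatorname{tp}_{k+1}(\dot c^\frown\check x)=\tau$ names the function $x\mapsto\operatorname{tp}_{k+1}(b,c^\frown x)$. ∎

Write $(b,c)\approx_k(b',c')$ if the two states have the same $k$-type and $c_j=c'_j$ whenever either of these entries is a set. Since $N$ is countable, $\approx_k$ has countably many equivalence classes.

The *$\in$-diagram* of a tuple $c$ is $\{(j,l):c_j\in c_l\}$. It also makes sense when the entries come from different extensions of $N$, since all these extensions have the same sets.

The next lemma copies one extension of $u$ over another. We are free to choose $\theta$ between the two new parts, and the $\in$-diagram does not depend on this choice.

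**Lemma 6.** *Let $u=(b^u,c^u)$ have extensions $v=(b,c)$ and $u'=(b^u{}^\frown b',\,c^u{}^\frown c')$. Then the $\in$-diagram $\Delta$ of $c^\frown c'$ belongs to $V_\omega^N$.*

*Let $\rho$ be any pattern on the indices of $b^\frown b'$ that restricts to the patterns of $b$ and of $b^u{}^\frown b'$. For every $k$ there are $b'',c''$ such that:*

1. *$(b^\frown b'',c^\frown c'')$ is a state with pattern $\rho$;*
2. *the $\in$-diagram of $c^\frown c''$ is $\Delta$;*
3. *$u''=(b^u{}^\frown b'',\,c^u{}^\frown c'')$ is a state, and $u''\approx_k u'$.*

*Proof.* Let $y$ be the collection of those entries of $c$ that are sets. It is a finite set in $N[b]$, so it is a set of $N$. In the same way, working in $N[b^u{}^\frown b']$, we see that
$$z=\{(j,c'_j):c'_j\text{ is a set}\},\qquad w=\{(x,j):x\in y,\ x\in c'_j\}$$
are sets of $N$. The diagram $\Delta$ can be computed in $N[b]$ from $c$, $z$, $w$ and $\operatorname{tp}_0(u')$. Hence $\Delta\in V_\omega^N$.

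Let $\sigma'$ be the pattern of $u'$. Take a name for $c^u$ that depends only on the coordinates of $b^u$, and a $\mathbb P_{\sigma'}$-name $\dot c'$ for $c'$. By Lemma 4 and the truth lemma, $b^u{}^\frown b'$ obeys a condition $p$ that forces the actual values of $\operatorname{tp}_k(u')$, $z$ and $w$.

Choose $\alpha$ above the height of $p$ such that $b$ obeys $(\alpha,b\cap\alpha)$. Let $q\in\mathbb P_\rho$ have height $\alpha$, with $b\cap\alpha$ on the indices of $b$ and the unchanged coordinates of $p$ on the indices of $b'$. The restriction of $q$ to the indices of $b^u{}^\frown b'$ extends $p$. Indeed, promises within $b^u$ are kept because $b^u{}^\frown b'$ obeys $p$, and the others are kept by padding.

By Lemma 2(b), there is a $\rho$-generic $b^\frown b''$ obeying $q$. By Lemma 2(a), $b^u{}^\frown b''$ is $\sigma'$-generic, and it obeys $p$. Let $c''$ be the value of $\dot c'$ under this tuple. The $k$-type, $z$ and $w$ are unchanged, which gives (1)–(3). ∎

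## 5. Two models that interpret each other

We now prove (1)⇒(2) in Theorem A. By Lemma 3, we may assume that we have two grounds $(N_i,W_i,d_i)$ with a common part $K=K(N_0)=K(N_1)$. They have the same natural numbers, the same patterns and the same sets $S_k$. On side $i$, the formula $\theta$ uses the parameters $W_i,d_i$.

### Matched pairs

Let $u_i=(b^i,c^i)$ be a state over $N_i$. We intend the tag $b^i_j$ to represent the object $c^{1-i}_j$. Call $\mathbf u=(u_0,u_1)$ *matched* if, for both $i$, the tuples $b^i$ and $c^{1-i}$ have equal length and the following hold.

- **(M1)** For $j\ne l$, we have $\theta(b^i_j,b^i_l)$ if and only if $c^{1-i}_j\in c^{1-i}_l$.
- **(M2)** If $c^{1-i}_j=b^{1-i}_l$, then $\min b^i_j=\ell(c^i_l)$. If $c^{1-i}_j$ is not an entry of $b^{1-i}$, then $\min b^i_j=0$.

Condition (M1) will give the two interpretations, and (M2) will make their composites definable.

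Whether $\mathbf u$ is matched depends only on $\operatorname{tp}_0(u_0)$ and $\operatorname{tp}_0(u_1)$, through a relation that belongs to $K$. We may therefore speak of matched pairs of $k$-types. We apply $\sqsubseteq$ and $\approx_k$ to pairs coordinatewise.

Given injections $f_0,f_1\in K$ from natural numbers into the appropriate index sets, we can reindex a pair by composing both $b^i$ and $c^{1-i}$ with $f_i$. If the result is a matched pair of states, call it a *subpair*. Reindexing a matched pair by permutations always gives a matched pair.

**Lemma 7.** *Let $\mathbf v=((b^0,c^0),(b^1,c^1))$ be matched.*

*(a) For any $X\in N_i[b^i]$, there is a matched extension of $\mathbf v$ in which $X$ is appended to $c^i$.*

*(b) Let $\mathbf u$ be a subpair of $\mathbf v$, and let $\mathbf u'\sqsupseteq\mathbf u$ be matched. For every $k$, some matched extension of $\mathbf v$ has a subpair $\mathbf u''\sqsupseteq\mathbf u$ with $\mathbf u''\approx_k\mathbf u'$.*

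*Proof.* (a) We must append one tag $B$ to $b^{1-i}$. Condition (M1) prescribes the enlarged pattern, and (M2) prescribes an ordinal $\eta$ as $\min B$. Apply Lemma 2(b) to the condition $(\alpha,(b^{1-i}\cap\alpha)^\frown\{\eta\})$ for a large $\alpha$. By (G2), $B\notin N_{1-i}[b^{1-i}]$, so $B$ is not an entry of $c^{1-i}$. The old instances of (M2) are therefore unaffected.

(b) We may assume $\mathbf u\sqsubseteq\mathbf v$, by permuting the indices of $\mathbf v$ and undoing the permutation at the end.

Let $\Delta_i\in K$ be the diagram that Lemma 6 associates with $u_i,v_i,u_i'$. Let $\rho_i$ be $\Delta_{1-i}$ together with the diagonal. By (M1) for $\mathbf v$ and $\mathbf u'$, the pattern $\rho_i$ restricts to the patterns of $v_i$ and $u'_i$. Apply Lemma 6 on side $i$ with $\rho_i$. This gives an extension $\mathbf w$ of $\mathbf v$ that satisfies (M1), and within it a pair $\mathbf u''\approx_k\mathbf u'$. In particular, $\mathbf u''$ is matched.

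It remains to check (M2) for $\mathbf w$. By (G2), if a $c$-entry of $\mathbf v$ is a tag, then it is already a $b$-entry of $\mathbf v$. So the instances of (M2) at old indices follow from those for $\mathbf v$. In the same way, the instances at new indices follow from those for $\mathbf u''$. ∎

### The construction

Starting with empty tuples, we build matched pairs $\mathbf v^0\sqsubseteq\mathbf v^1\sqsubseteq\cdots$, indexed by the standard natural numbers. Call them *stages*. Let $M_i$ be the union of the models $N_i[b^i]$ over all stages. Call a matched pair *located* if it is a subpair of a stage. We arrange the following.

- **(R1)** Every $X\in M_i$ is appended to $c^i$ at infinitely many stages.
- **(R2)** If $\mathbf u$ is located and $\mathbf u'\sqsupseteq\mathbf u$ is matched, then for every $k$ there is a located $\mathbf u''\sqsupseteq\mathbf u$ with $\mathbf u''\approx_k\mathbf u'$.

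Each stage creates only countably many tasks, because the models are countable and (R2) depends only on the $\approx_k$-class of $\mathbf u'$. Lemma 7 lets us carry out any task at any later stage. So the usual bookkeeping achieves (R1) and (R2).

By permuting a sufficiently late stage, we get the following from (R1).

- **(R3)** If $\mathbf u$ is located and $X\in M_0$, then $\mathbf u$ has a located extension in which $X$ is the first new entry of $c^0$.

### The models satisfy KM

**Lemma 8.** *Let $\varphi(\bar Y)$ have quantifier rank at most $k$. There is a set $F_{\varphi,k}\in K$ such that, for every located $\mathbf u$ and all indices $\bar j$ of its tuple $c^0$,*
$$M_0\models\varphi(c^0_{\bar j})\iff(\operatorname{tp}_k(u_0),\operatorname{tp}_k(u_1),\bar j)\in F_{\varphi,k}.$$

*Proof.* We use induction on $\varphi$, for all suitable $k$. Atomic formulas are decided by $\operatorname{tp}_0(u_0)$, and Boolean combinations are immediate.

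Consider $\exists X\,\psi(X,\bar Y)$, where $\psi$ has rank at most $k$. Given two $(k+1)$-types with second components $E^0,E^1$, put them with $\bar j$ into $F_{\exists X\psi,k+1}$ if
$$(\tau_0,\tau_1,j,\bar j)\in F_{\psi,k}$$
for some matched $\tau_0\in E^0$, $\tau_1\in E^1$ and some $c$-index $j$ of $\tau_0$. This defines a set in $K$.

Suppose $M_0\models\psi(X,c^0_{\bar j})$. By (R3), some located extension of $\mathbf u$ lists $X$. By the induction hypothesis, its $k$-types serve as $\tau_0,\tau_1$.

Conversely, suppose $\tau_0,\tau_1,j$ are as above. On each side separately, choose $u'_i\sqsupseteq u_i$ of type $\tau_i$. The pair $\mathbf u'$ is matched, since this depends only on the types. By (R2), a located extension of $\mathbf u$ has the same types. By the induction hypothesis, its entry $c^0_j$ is a witness in $M_0$. ∎

**Lemma 9.** *Both $M_0$ and $M_1$ satisfy KM.*

*Proof.* By symmetry it suffices to treat $M_0$. It is an increasing union of models of KM with the same sets, so only comprehension needs proof.

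Let $\varphi(x,\bar Y)$ have rank at most $k$, with $\bar Y$ in $M_0$. Choose a stage $\mathbf u=((b^0,c^0),u_1)$ with $\bar Y=c^0_{\bar j}$, and let $m$ be the length of $c^0$. We claim that, for every set $x$, $M_0\models\varphi(x,\bar Y)$ if and only if
$$(\tau_0,\tau_1,m,\bar j)\in F_{\varphi,k}\ \text{ for some matched }\ \tau_0\in E_k(b^0,c^0{}^\frown x),\ \tau_1\in E_k(u_1).\tag{$*$}$$

The forward direction follows from (R3) and Lemma 8. For the converse, realize $\tau_0$ and $\tau_1$ by extensions of $(b^0,c^0{}^\frown x)$ and $u_1$. They form a matched extension $\mathbf u'$ of $\mathbf u$. By (R2), there is a located $\mathbf u''\sqsupseteq\mathbf u$ with $\mathbf u''\approx_k\mathbf u'$. Since $x$ is a set, the entry $c^0_m$ of $\mathbf u''$ is still $x$. Lemma 8 now gives $M_0\models\varphi(x,\bar Y)$.

The sets $F_{\varphi,k}$ and $E_k(u_1)$ lie in $K$, and hence in $N_0$. By Corollary 5, $(*)$ therefore defines a class of $N_0[b^0]\subseteq M_0$. ∎

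### The bi-interpretation

From now on, $b^i_j$ and $c^i_j$ refer to the unions of the tuples over all stages. By (G2), the tags of $M_i$ are exactly the $b^i_j$. Define
$$\pi_i(b^i_j)=c^{1-i}_j .$$
By (R1), $\pi_i$ maps the tags of $M_i$ onto $M_{1-i}$. By (M1),
$$\pi_i(B)\in\pi_i(B')\iff B\ne B'\wedge\theta(B,B').$$
Equality is definable from membership by extensionality. So $\pi_i$ is an interpretation.

Let $h=\pi_{1-i}\pi_i$. This is an interpretation of $M_i$ in itself, so for any formula $\chi$ the relation $\chi(h(B),h(B'))$ is definable in $M_i$. We must show that the graph of $h$ is definable. We do so in three steps.

*Ordinals.* By (M2), for every ordinal $\xi$,
$$h(B)=\xi\iff B\text{ is a tag and }\min B=\xi+1.\tag{$**$}$$

*Classes of ordinals.* Let $X\subseteq\mathrm{Ord}$ and $B\in\operatorname{dom}h$. Then $h(B)=X$ if and only if $h(B)\subseteq\mathrm{Ord}$ and, whenever $h(B')=\xi$ is an ordinal, $h(B')\in h(B)\leftrightarrow\xi\in X$. This is definable by $(**)$.

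*All classes.* Through Gödel pairing, a class $X\subseteq\mathrm{Ord}$ codes a relation on Ord and a subclass of Ord. If the relation is extensional, well-founded and set-like, let $\operatorname{Dec}(X)$ be the image of the subclass under the Mostowski collapse. Otherwise let $\operatorname{Dec}(X)=\varnothing$. Since there is a bijection between $V$ and Ord, every class is $\operatorname{Dec}(X)$ for some $X$. Hence $h(B)=Y$ if and only if there are $B'$ and $X\subseteq\mathrm{Ord}$ with
$$h(B')=X,\qquad h(B)=\operatorname{Dec}(h(B')),\qquad Y=\operatorname{Dec}(X).$$
All three conditions are definable. This completes the proof of Theorem A. ∎

We record two features of the construction.

**Remark 10.** The only parameters used are $W_i,d_i$ and tags representing $W_{1-i},d_{1-i}$. If, on both sides, $W_i$ and $d_i$ are first-order definable without parameters, then the bi-interpretation is parameter-free.

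**Remark 11.** For every ordinal $\xi$, the model $M_0$ has a tag with minimum $\xi+1$, by $(**)$ and the surjectivity of $h$. However, any one class of $M_0$ has only finitely many distinct tags among its sections, because it lies in some $N_0[b^0]$.

## 6. Proofs of Theorems B and C

### KM is not tight

If KM is consistent, then so is KM together with "every set is constructible" ([MM]; see also [W, Chapter 2]). Let $N$ be a countable model of this theory with a nonstandard natural number $\nu$. Let $d$ be $\mathbb Q(\varnothing,\varnothing)$-generic over $N$. As in [GHJ], we remove a class parameter by coding it into the continuum function.

Let $C$ be the class of $\xi$ such that the $\xi$-th element of $L$ belongs to the graph of $d$. Put $\gamma_\xi=\aleph_{\omega\cdot(1+\xi)+1}$. Let $\mathbb E\in N$ be the Easton product of the forcings $\operatorname{Add}(\gamma,\gamma^{++})$ for
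$$\gamma\in\{\aleph_\nu\}\cup\{\gamma_\xi:\xi\in\mathrm{Ord}\}.$$
It is countably closed. In $N[d]$, let $\mathbb E_0$ be its restriction to $\{\gamma_\xi:\xi\in C\}$, and let $\mathbb E_1$ be its restriction to these coordinates together with $\aleph_\nu$. Let $H_i$ be $\mathbb E_i$-generic over $N[d]$, and put $N_i=N[d][H_i]$.

By Easton's analysis, each $N_i$ is a model of KM with the same cardinals as $N$. In it, $\xi\in C$ if and only if $2^{\gamma_\xi}>\gamma_\xi^+$. So $d$ is first-order definable without parameters in both models.

The model $N_0$ satisfies the sentence $\psi$ displayed in Theorem B, while $N_1$ satisfies $2^{\aleph_\nu}=\aleph_{\nu+2}$. Both forcings are ${<}\aleph_\nu$-closed and $\nu$ is nonstandard, so $K(N_0)=K(N)=K(N_1)$.

We claim that $(N_i,L,d)$ is a ground. With $W=L$, the forcing $\mathbb P_\sigma$ is the same in $N_i$ as in $N[d]$. Let $G$ be $\mathbb P_\sigma$-generic over $N_i$. By the product lemma, $G$ is generic over $N[d]$, and $H_i$ is generic over $N[d][G]$. Force with the remaining coordinates of $\mathbb E$ to extend $H_i$ to an $\mathbb E$-generic $H$ over $N[d][G]$.

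By the proof of Lemma 3, $N[d][G][H]$ is a $\mathbb Q(n,\sigma)\times\mathbb E$-extension of $N$. It is a model of KM containing $N_i$ and $G$. The replacement argument of Lemma 3 gives (G1), and Lemma 1 gives (G2). This proves the claim.

Section 5 and Remark 10 now give models $M_0\models\mathrm{KM}+\psi$ and $M_1\models\mathrm{KM}+\neg\psi$ that are bi-interpretable without parameters. Their complete theories are therefore bi-interpretable.

To get recursive axiomatizations, let $I_i$ be the translation given by $\pi_i$. Let $\beta_i$ be the sentence saying that $I_i$ and the composite translation define structures, and that our formula for $\pi_{1-i}\pi_i$ defines an isomorphism from the composite onto the universe. Put
$$\Gamma_0=\mathrm{KM}+\psi+\beta_0,\qquad \Gamma_1=\mathrm{KM}+\neg\psi+\beta_1,\qquad T_i=\Gamma_i+I_i(\Gamma_{1-i}).$$
Then $M_i\models T_i$. The sentence $\beta_i$ implies $\chi\leftrightarrow I_i(I_{1-i}(\chi))$ for each sentence $\chi$, so $T_i$ proves $I_i(T_{1-i})$. The sentences $\beta_0,\beta_1$ say that these interpretations form a bi-interpretation. ∎

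By Remark 11, class choice fails in this $M_0$ for the parameter-free first-order formula "$X$ is a tag and $\min X=n+1$", with $n\in\omega$. So the Mahlo cardinal used for this conclusion in [GHJ] can be replaced by the consistency of KM.

### Higher orders

Following [E2], $\mathrm{KM}_n$ has sets and $n$ further levels of collections, with full comprehension at each level. Thus $\mathrm{KM}_1=\mathrm{KM}$. Fix $n\ge2$.

With $\mathbb E$ trivial and $W=V$, Sections 3–5 use the power set axiom only to form the sets in $K$. The facts about distributive forcing do not need it either. So (1)⇒(2) of Theorem A also holds for KM without power set, provided that every $V_{\omega+k}$ exists and global choice is stated as a bijection between $V$ and Ord.

Take a countable model of ZFC+GCH with an inaccessible $\kappa$ and a nonstandard $\nu<\omega$. Take also its extension by $\operatorname{Add}(\aleph_\nu,\aleph_{\nu+2})$. Let $\lambda=\kappa^{+(n-1)}$. In each of the two models, form the structure whose sets are $H_\lambda$ and whose classes are all subsets of $H_\lambda$. These structures satisfy the theory just described and have the same $K$. They therefore extend, without new sets, to bi-interpretable models $M_0,M_1$ of that theory.

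In $M_i$, the levels $V_\kappa,\dots,V_{\kappa+n-1}$, followed by all subclasses of $V_{\kappa+n-1}$, form a model of $\mathrm{KM}_n$. This model is bi-interpretable with $M_i$ by the usual coding. Namely, every set of $M_i$ injects into $V_{\kappa+n-2}$, so it is coded by a pointed well-founded extensional relation on a subset of that level. A class is coded by the class of all codes of its members.

The two resulting models of $\mathrm{KM}_n$ are bi-interpretable and disagree about $\psi$. So $\mathrm{KM}_n$ is not solid, and Theorem B is proved. ∎

### Proof of Theorem C

Apply Lemma 3 and Section 5 to two copies of the given model. Let $U\in M_0$ be a nonprincipal ultrafilter on a set $D$. The classes of the internal ultrapower are represented by classes $F\subseteq D\times V$ of $M_0$. Łoś's theorem holds for first-order formulas with class parameters, by the usual induction (see [GHJ]). Let $j$ be the ultrapower map.

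A class $[F]$ is a tag, relative to $j(d_0)$, if and only if almost every section of $F$ is a tag. By Remark 11, $F$ is then constant almost everywhere. So the tags of the ultrapower are exactly the $j(B)$ for tags $B$ of $M_0$.

Let $\lambda=|D|^+$. By Remark 11 again, the $\Sigma^1_1$ formula
$$\xi<j(\lambda)\ \wedge\ \exists B\,\bigl(\theta(B,B)\wedge\min B=\xi+1\bigr)$$
defines $\{j(\xi):\xi<\lambda\}$ in the ultrapower. Suppose this collection were a class there. It would then be represented by a function $f:D\to\mathcal P(\lambda)$.

If $|f(t)|\le|D|$ for almost all $t$, choose $\xi<\lambda$ outside the union of these small sets. Then $j(\xi)\notin[f]$, a contradiction. Otherwise $|f(t)|=\lambda$ for almost all $t$, and there is an injective $g$ with $g(t)\in f(t)$ almost everywhere. Then $[g]\in[f]$, although $g$ is not constant on any set in $U$. This is again a contradiction. ∎

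## 7. The dependent choice hierarchy

We prove Theorem D, working in ZFC. The choice of supports adapts the use of well-founded subtrees by Friedman, Gitman and Kanovei [FGK]. Lemma 1 takes the place of their iterations of Jensen's forcing.

Let $A$ be the tree of sequences of ordinals below $\kappa^+$ whose length is a successor ordinal below $\lambda$. Let $R$ be the reflexive initial-segment relation.

Let $\mathcal I$ consist of the downward closed sets $s\subseteq A$ of size at most $\kappa$ that contain no chain of order type $\lambda$. Then $\mathcal I$ covers $A$. Since $\lambda$ is regular, $\mathcal I$ is closed under unions of fewer than $\lambda$ sets.

Let $\mathbb Q$ be $\mathbb Q(A,R)$, with heights below $\kappa$ and supports of size below $\kappa$. It is ${<}\kappa$-closed. Let $\mathbb Q_s$ consist of the conditions with support contained in $s$. Let $p{\restriction}s$ be $p$ with the coordinates outside $s$ deleted. We need two facts.

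**(a)** *If the supports of $p$ and $q$ meet only inside $s$, and $q{\restriction}s\le p{\restriction}s$, then $p$ and $q$ are compatible.*

Indeed, add to $q$ the coordinates of $p$ outside $s$, unchanged. By padding, the result extends both conditions. In particular, $\mathbb Q_s$ is a complete subforcing of $\mathbb Q$.

**(b)** *If $s\in\mathcal I$ and $t,u\subseteq A$ have size at most $\kappa$, then some automorphism of $A$ fixes $s$ pointwise and moves $t\setminus s$ off $u$.*

Let $\eta<\kappa^+$ exceed all ordinals occurring in members of $s\cup t\cup u$. For each sequence $h$ of length below $\lambda$, let $\pi_h$ be the permutation of $\kappa^+$ that exchanges $\beta$ and $\eta+\beta$ for those $\beta<\eta$ with $h^\frown\beta\notin s$. Put $\pi(a)(\xi)=\pi_{a\restriction\xi}(a(\xi))$. This automorphism fixes $s$ pointwise. For $a\in t\setminus s$, the last value of $\pi(a)$ is at least $\eta$, so $\pi(a)\notin u$.

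Let $G$ be $\mathbb Q$-generic, let $G_s=G\cap\mathbb Q_s$, and define
$$M=\bigcup_{s\in\mathcal I}\mathcal P(V_\kappa)^{V[G_s]}.$$
Automorphisms of $A$ act on $\mathbb Q$ and preserve $\mathcal I$. They therefore preserve the canonical name for $M$.

### $M$ satisfies KM

Let $s\in\mathcal I$, and let $\dot Y$ be a $\mathbb Q_s$-name.

**(c)** *If $p$ forces $M\models\varphi(\dot Y)$, then so does $p{\restriction}s$.*

Otherwise some $q\le p{\restriction}s$ forces the negation. By (b), an automorphism fixing $s$ pointwise moves $p$ to a condition whose support meets that of $q$ only inside $s$. The moved condition still forces $M\models\varphi(\dot Y)$. By (a), it is compatible with $q$, a contradiction.

It follows that any subclass of $V_\kappa$ defined in $M$ from $\dot Y$ has a $\mathbb Q_s$-name, namely
$$\{(\check x,p):p\in\mathbb Q_s,\ p\Vdash M\models\varphi(x,\dot Y)\}.$$
This gives comprehension. Global choice comes from $V$. The other axioms hold because $V_\kappa$ is unchanged and $\kappa$ remains inaccessible.

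### Class choice and short dependent choice

**Lemma 12.** *Let $s\in\mathcal I$, let $\dot Y$ be a $\mathbb Q_s$-name for a class, and let $\varphi$ be a formula. There are $t\in\mathcal I$ containing $s$ and a $\mathbb Q_t$-name $\dot Z$ such that it is forced that*
$$M\models\forall x\,\bigl(\exists X\,\varphi(x,X,\dot Y)\to\varphi(x,\dot Z_x,\dot Y)\bigr).$$

*Proof.* For each pair $(x,r)\in V_\kappa\times\mathbb Q_s$, choose, if possible, a set $t'\in\mathcal I$ containing $s$, a $\mathbb Q_{t'}$-name $\dot X$ and a condition $p\in\mathbb Q_{t'}$ such that
$$p{\restriction}s=r\quad\text{and}\quad p\Vdash M\models\varphi(x,\dot X,\dot Y).$$
There are at most $\kappa$ such pairs. Using (b) recursively, make $\kappa$ automorphic copies of each chosen triple, fixing $s$ pointwise. We obtain a family $(t_\xi,\dot X_\xi,p_\xi)$, indexed by ordinals below $\kappa$, in which the sets $t_\xi\setminus s$ are pairwise disjoint. Let $t=s\cup\bigcup_\xi t_\xi$.

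We check that $t\in\mathcal I$. A chain in $t$ of type $\lambda$ must contain a node of some $t_\xi\setminus s$. By downward closure and disjointness, all its later nodes lie in that same $t_\xi$. This contradicts $t_\xi\in\mathcal I$.

Suppose $x$ has a witness in $M$. By the truth lemma and (c), a triple was chosen for $(x,r)$ for some $r\in G_s$. The support of any $q\le r$ meets fewer than $\kappa$ of the sets $t_\xi\setminus s$. So, by (a), the $\kappa$ copies of the chosen condition are predense below $r$. One of them lies in $G$, and the corresponding $X_\xi$ is a witness for $x$.

Let $Z_x$ be the first $X_\xi$ that is a witness for $x$, and $\varnothing$ if there is none. The class $Z$ is defined in $M$ from $Y$ and the sequence of the $X_\xi$. Both have $\mathbb Q_t$-names, so by (c) $Z$ has one too. ∎

Class choice follows at once.

Now let $\mu<\lambda$, and consider an instance of $\mathrm{DC}_\mu$ with formula $\varphi$ and a parameter $P$ named over some member of $\mathcal I$. By recursion in $V$, choose increasing sets $s_\beta\in\mathcal I$ and $\mathbb Q_{s_\beta}$-names $\dot Y_\beta$ for $\beta<\mu$. We require it to be forced that $Y_\beta$ satisfies $\varphi(\langle Y_\gamma:\gamma<\beta\rangle,Y_\beta,P)$ in $M$ if any class does. At each step the union of the earlier supports is in $\mathcal I$, so Lemma 12 applies. The union of all the $s_\beta$ is also in $\mathcal I$. So $\langle Y_\beta:\beta<\mu\rangle$ is coded in $M$, and $\mathrm{DC}_\mu$ holds.

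### $\mathrm{DC}_\lambda$ fails

For $s\in\mathcal I$, we may regard $\mathbb Q_s$ as a class forcing over the KM-model $V_{\kappa+1}$. By Lemma 1, the tags in $V[G_s]$ are exactly the $b_a$ with $a\in s$, and $\theta$ orders them as $R$ orders $s$. Hence the tags of $M$, ordered by $\theta$, form a copy of $A$.

Let $\varphi(X,Y)$ be the first-order formula saying that, if $X$ codes a strictly increasing sequence of tags, then $Y$ is a tag strictly above all of them. The indices of such a sequence of length below $\lambda$ form a sequence in $V$, by closure. Since $\lambda$ is regular, they have a strict upper bound in $A$. So the hypothesis of $\mathrm{DC}_\lambda$ holds for $\varphi$.

The conclusion would give a strictly increasing $\lambda$-sequence of tags coded in some $V[G_s]$ with $s\in\mathcal I$. Then $s$ would have a chain of type $\lambda$ in $V[G_s]$. Since $\mathbb Q_s$ is ${<}\kappa$-closed and $\lambda\le\kappa$, we could decide its entries along a descending $\lambda$-sequence of conditions in $V$. This would give a chain of type $\lambda$ in $s$ that belongs to $V$, contrary to $s\in\mathcal I$. Theorem D is proved. ∎
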